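\documentclass{amsart}

\usepackage{enumerate,amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption~M}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pd}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\oF}{\overline{F}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[A sharp criterion for overdetermined problems]{A sharp existence criterion for overdetermined boundary problems with position-dependent nonlinearities}
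\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the overdetermined problem for $\Delta_gu+\la f(\cdot,u)=0$ on small, nearly round domains of a compact Riemannian manifold. If $f$ has subcritical growth, positive solutions of this kind exist if and only if the primitive of~$f$ is positive somewhere. This follows from a criterion that requires no growth, sign or nondegeneracy assumption, and whose constant is optimal in all dimensions $n\geq3$. We also characterize solvability for separable and for generic nonlinearities, and show that it does not follow from the solvability of all the frozen Euclidean problems.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth compact Riemannian manifold without boundary, of dimension $n\geq2$, and $f\in C^{1,\al}_{\mathrm{loc}}(M\times\R)$ with $0<\al<1$. We ask for which~$f$ one can find small domains $\Om\subset M$, constants~$\la$ and functions $u\in C^2(\overline\Om)$, positive in~$\Om$, such that
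\begin{equation}\label{eq:onp}
\left\{
\begin{array}{rcll}
\Delta_g u+\lambda f(\cdot,u)&=&0 & \text{in } \Omega
\\
u&=&0 & \text{on } \partial\Omega
\\
\langle\nabla_{g}u,\nu_{g}\rangle &=& \text{constant}& \text{on } \partial\Omega.
\end{array}
\right.
\end{equation}
Here $\nu_g$ is the outer unit normal. We write $B_r$ for the Euclidean ball of radius~$r$, $\omega_n$ for the area of $S^{n-1}$, $2^*:=\frac{2n}{n-2}$ when $n\geq3$, and
\[
F(p,z):=\int_0^zf(p,\zeta)\,d\zeta,\qquad \oF(z):=\max\Big\{0,\ \max_{p\in M}F(p,z)\Big\}.
\]

In $\R^n$, and when $f$ does not depend on the point, Serrin~\cite{Serrin} proved that a bounded solution domain is a ball. On a manifold it is therefore natural to look for solutions of the following kind.

\begin{definition}\label{def:round}
Problem~\eqref{eq:onp} has \emph{nearly round solutions} if for every small enough $\ep>0$ it has a positive solution on a domain
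\[
\Om=\{\exp_p(ry): y\in T_pM,\ |y|=1,\ 0\leq r<\ep(1+v(y))\}
\]
of volume $|B_\ep|$, where $p$ and $v$ depend on~$\ep$, $\|v\|_{C^{2,\al}}\to0$ as $\ep\to0$, and the numbers $\ep^2\la$, $\max u$ and $\ep|\nabla_gu|\big|_{\pd\Om}$ stay between two positive constants.
\end{definition}

Such solutions were constructed by Pacard and Sicbaldi~\cite{PS} and Delay and Sicbaldi~\cite{DS} for $f=z$, and by Fall and Minlend~\cite{FM} for $f=1$. Dom\'{\i}nguez-V\'azquez, Enciso and Peralta-Salas \cite[Theorem~1.1]{DEP} obtained them under either of the hypotheses
\begin{gather}
f(p,0)>0\quad\text{for all }p\in M,\label{eq:old1}\\
f\in C^2,\quad f(p,0)=0,\quad f_z(p,0)=\text{const.}>0,\quad f_{zz}(p,0)\neq0\quad\text{for all }p\in M.\label{eq:old2}
\end{gather}
Their sequel~\cite{DEP2} allows nonconstant boundary data, under an analog of~\eqref{eq:old1}. In a different direction, Enciso, Hidalgo-Palencia and Ros-Oton~\cite{EHR} used free boundary methods to find solutions with $\la=1$ and arbitrarily prescribed volume, for a class of nonnegative~$f$ with at most linear growth. Their domains are smooth if $n\leq4$ and may have a singular set otherwise.

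Our main result replaces \eqref{eq:old1} and~\eqref{eq:old2} by a single inequality, which compares $F$ at one point of~$M$ with $\oF$ at one height. For $t>0$ set $\Phi_2(t):=t\,e^{-\pi/t}$ and
\[
\Phi_n(t):=\frac{t^{\frac n{n-2}}}{c_n},\qquad c_n:=n(n-1)\,\omega_n^{\frac2{n-2}}\Big(\frac2\pi\sin\frac{2\pi}n\Big)^{\frac n{n-2}}\qquad(n\geq3),
\]
and let $\Phi_n(0):=0$ for all~$n$.

\begin{theorem}\label{th:main}
Suppose that there are $p_0\in M$, $N>0$ and $w\in H^1_0(B_1)$ with $0\leq w\leq N$ such that
\begin{equation}\label{eq:crit}
\int_{B_1}F(p_0,w)>\oF(N)\;\Phi_n\bigg(\frac1{N^2}\int_{B_1}|\nabla w|^2\bigg).
\end{equation}
Then Problem~\eqref{eq:onp} has nearly round solutions, and in fact uncountably many for each small~$\ep$.
\end{theorem}

Simple choices of~$w$ give explicit conditions, one of which is also necessary.

\begin{corollary}\label{cor:main}
Problem~\eqref{eq:onp} has nearly round solutions in each of the following cases:
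\begin{enumerate}[{\rm (i)}]
\item $F(p_0,z_0)>0$ for some $p_0\in M$ and $z_0>0$, and $f$ is subcritical, in the sense that
\[
\liminf_{z\to\infty}\frac{\oF(z)}{z^{2^*}}=0\quad\text{if }n\geq3,\qquad\liminf_{z\to\infty}\frac{\log(1+\oF(z))}{z^2}=0\quad\text{if }n=2.
\]
\item $n\geq3$ and, for some $p_0\in M$, $F(p_0,z)\geq0$ for all small $z>0$ and $\limsup_{z\to0^+}F(p_0,z)/z^{2^*}=\infty$.
\item $n=2$ and, for some $p_0\in M$ and $z_0>0$, $F(p_0,\cdot)\geq0$ on $[0,z_0]$ and $F(p_0,z_0)>0$.
\end{enumerate}
There are none if $F\leq0$ on $M\times(0,\infty)$. Hence, if $f$ is subcritical, or if $n=2$ and $f\geq0$, nearly round solutions exist if and only if $F$ is positive somewhere in $M\times(0,\infty)$.
\end{corollary}

Both \eqref{eq:old1} and~\eqref{eq:old2} imply (ii) or~(iii), so the corollary contains \cite[Theorem~1.1]{DEP}. It also applies to
\[
z^q,\qquad z^q-V(p)z,\qquad z^q-V(p)
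\]
for every $V\in C^{1,\al}(M)$ and every subcritical $q>1$, and to $z^q+V(p)z$ for every $q>1$ if $V$ is positive somewhere. For the bistable nonlinearity $z(1-z)(z-V(p))$ with $0<V<1$, it shows that nearly round solutions exist exactly when $\min V<\frac12$. The condition that $F$ be positive somewhere is the one found by Berestycki and Lions~\cite{BL} for scalar field equations on~$\R^n$.

For nonlinearities of arbitrary growth, one would like to reduce the question to the Euclidean equation obtained by freezing the point. We call \emph{profile at~$p$} a radial function $\phi\in C^2(\overline{B_1})$ such that, for some constant $\mu>0$,
\begin{equation}\label{eq:profile}
\Delta\phi+\mu f(p,\phi)=0\ \text{ and }\ \phi>0\ \text{ in }B_1,\qquad\phi(1)=0,\qquad\phi'(1)<0.
\end{equation}
The profile is \emph{balanced} if the vector $\int_{B_1}\nabla_pF(p,\phi(y))\,dy\in T_pM$ vanishes, where $\nabla_p$ is the gradient in the first variable.

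\begin{theorem}\label{th:profiles}
Let $f$ have arbitrary growth.
\begin{enumerate}[{\rm (i)}]
\item If Problem~\eqref{eq:onp} has nearly round solutions, there is a balanced profile at some point.
\item If $f(p,z)=h(p)G(z)$, then nearly round solutions exist if and only if there is a profile at some point.
\item Let $f$ be $C^\infty$ and embed $M$ in some $\R^d$. For almost every $\ell\in\R^d$, the problem with nonlinearity $e^{\ell\cdot p}f(p,z)$ has nearly round solutions if and only if this nonlinearity has a balanced profile.
\end{enumerate}
\end{theorem}

Corollary~\ref{cor:main} and part~(ii) suggest that the existence of a profile might always be enough. We disprove this for $n\geq3$, even when there are profiles at all points. We also show that neither the constant~$c_n$ nor the maximum over~$M$ in~\eqref{eq:crit} can be improved.

\begin{theorem}\label{th:sharp}
Let $n\geq3$.
\begin{enumerate}[{\rm (i)}]
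\item For each $c>c_n$ there is $G\in C^2(\R)$, positive on $(0,\infty)$, such that $f(p,z):=G(z)$ satisfies the hypothesis of Theorem~\ref{th:main} with $c$ in place of~$c_n$, but Problem~\eqref{eq:onp} has no nearly round solutions on any compact $n$-manifold.
\item On a flat $n$-torus there is a function $f$ of class $C^2$, positive for $z>0$, with the following properties. For every~$p$, the position-independent nonlinearity $f(p,\cdot)$ satisfies the hypothesis of Theorem~\ref{th:main} and has a profile. However, Problem~\eqref{eq:onp} has no positive solution, for any~$\la$, on any $C^2$ domain of small enough diameter.
\end{enumerate}
\end{theorem}

We do not claim that $\Phi_2$ is optimal, and we leave open whether a profile is always enough on surfaces.

The proof of Theorem~\ref{th:main} follows the general scheme of \cite{PS,DS,FM,DEP}: one solves the problem up to an error in the Neumann datum that is linear on the sphere, and then removes this error by a finite-dimensional variational argument. In~\cite{DEP} this is done under an assumption that provides a nondegenerate profile at each point of~$M$, depending differentiably on the point and with $\mu$ independent of it. We instead treat $\mu$ as an unknown and use the height $s=\phi(0)$ as an additional parameter. The linearized problem is then invertible at \emph{every} profile. The price is that the parameters $(p,s)$ range over a noncompact set, and the role of~\eqref{eq:crit} is to produce a compact set of local maxima in it. For this we maximize $\int F(p,\phi)$ minus a nonlinear function of the Dirichlet energy, under the constraint $0\leq\phi\leq N$. The Pohozaev identity keeps the maximizers off the lower obstacle, and a sharp inequality of Carlson type keeps them off the upper one.

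Section~\ref{S.frozen} contains the analysis of the profiles. Theorem~\ref{th:main} is proved in Section~\ref{S.proof}, Corollary~\ref{cor:main} and Theorem~\ref{th:profiles} in Section~\ref{S.applications}, and Theorem~\ref{th:sharp} in Section~\ref{S.sharp}.

\section{Analysis of the frozen nonlinearities}\label{S.frozen}

Let $\cS\subset M\times(0,\infty)$ be the set of pairs $(p,s)$ for which there is a profile $\phi$ at~$p$ with $\phi(0)=s$. The function $\phi(r/\sqrt\mu)$ solves the radial equation with $\mu=1$ and initial value~$s$, and $\sqrt\mu$ is its first zero, which is simple. By standard ODE theory, $\cS$ is open, and $\mu=\mu(p,s)$ and $\phi=\phi_{p,s}\in C^2(\overline{B_1})$ are uniquely determined $C^1$ functions of $(p,s)$. By Schauder estimates, $\phi_{p,s}$ is locally bounded in $C^{3,\al}(\overline{B_1})$. We set
\[
D:=\int_{B_1}|\nabla\phi|^2,\quad P:=\int_{B_1}F(p,\phi),\quad W:=\int_{B_1}\nabla_pF(p,\phi),\quad X:=\int_0^1\frac{\phi'(r)^2}r\,dr.
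\]
We regard these quantities as functions on~$\cS$, but use the same letters for other radial functions~$\phi$.

The function $e:=\frac12\phi'^2+\mu F(p,\phi)$ satisfies
\begin{equation}\label{eq:e}
e'=-\frac{n-1}r\,\phi'^2.
\end{equation}
Integrating $e'$ and $(r^ne)'$ over $(0,1)$ gives
\begin{align}
\mu F(p,\phi(0))&=\tfrac12\phi'(1)^2+(n-1)X,\label{eq:energy}\\
\omega_n\phi'(1)^2&=2n\mu P-(n-2)D.\label{eq:poh}
\end{align}
In particular, $F(p,s)>0$ and $P>0$ on~$\cS$. Differentiating $D$ and~$P$ and using~\eqref{eq:profile}, we also get
\begin{equation}\label{eq:theta0}
(2\mu\,dP-dD)(\xi,\sigma)=2\mu\langle W,\xi\rangle\qquad\text{for }(\xi,\sigma)\in T_pM\times\R.
\end{equation}
Finally, the operator $L:=\Delta+\mu f_z(p,\phi)$ satisfies
\begin{equation}\label{eq:L}
L(r\phi')=2\Delta\phi=-2\mu f(p,\phi),\qquad L(\pd_s\phi)=\frac{\pd_s\mu}\mu\,\Delta\phi.
\end{equation}

\begin{proposition}\label{prop:basic}
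At every point of~$\cS$:
\begin{enumerate}[{\rm (a)}]
\item $\phi''(0)<0$, and $\phi'<0$ on $(0,1]$.
\item At least one of $\pd_s\mu$ and $\pd_sD$ is nonzero.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\phi'(r_0)=0$ with $0\leq r_0<1$. As $\phi$ is not constant, ODE uniqueness gives $f(p,\phi(r_0))\neq0$, so $\phi''(r_0)\neq0$. If $\phi''(r_0)>0$, there is $r_1>r_0$ with $\phi(r_1)=\phi(r_0)$. Then $e(r_1)\geq e(r_0)$, contradicting~\eqref{eq:e}. Thus all critical points are nondegenerate maxima, so $r=0$ is the only one. This proves~(a).

If $\pd_s\mu=0$, the radial function $\psi:=\pd_s\phi$ satisfies $L\psi=0$, $\psi(0)=1$ and $\psi(1)=0$. Hence $\psi'(1)\neq0$, and \eqref{eq:L} and Green's formula give
\[
\pd_sD=-2\int_{B_1}\psi\,\Delta\phi=-\int_{B_1}\psi\,L(r\phi')=\omega_n\phi'(1)\psi'(1)\neq0.\qedhere
\]
\end{proof}

The construction in Section~\ref{S.proof} will only use the following property of~$f$.

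\begin{assumption}
There are a nonempty open set $\cU$ with compact closure in~$\cS$ and a function $\Phi\in C^1((0,\infty))$ such that, for one of the two pairs
\[
(H,k):=\big(P-\Phi(D),\,D\big)\qquad\text{or}\qquad(H,k):=\big(2\mu P-D-\Phi(\mu),\,\mu\big),
\]
every maximum point of $H|_{\overline\cU}$ lies in~$\cU$ and satisfies $\pd_sk\neq0$.
\end{assumption}

To derive it from~\eqref{eq:crit} we need the inequality that determines~$\Phi_n$. For $n\geq3$ it is a case of the Carlson--Levin inequality~\cite{Carlson,Levin}, whose short proof we include.

\begin{proposition}\label{prop:carlson}
If $\phi\in C^1(\overline{B_1})$ is radial, $\phi(0)=1$ and $\phi(1)=0$, then
\[
2(n-1)\,\Phi_n'(D)\,X\geq1.
\]
\end{proposition}

\begin{proof}
We may assume $X<\infty$. Let $Y:=D/\omega_n=\int_0^1\phi'^2r^{n-1}dr$. For every $t>0$, the Cauchy--Schwarz inequality gives
\[
1\leq\bigg(\int_0^1|\phi'|\,dr\bigg)^2\leq(X+tY)\int_0^1\frac{r\,dr}{1+tr^n}.
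\]
If $n\geq3$, the last integral is at most $t^{-2/n}I$, where
\begin{equation}\label{eq:I}
I:=\int_0^\infty\frac{r\,dr}{1+r^n}=\frac\pi{n\sin(2\pi/n)}.
\end{equation}
Choosing $t=\frac{2X}{(n-2)Y}$ yields $XY^{\frac2{n-2}}\geq\frac{n-2}2\big(\frac2{nI}\big)^{\frac n{n-2}}$, which is the claim.

If $n=2$, the choice $t=X/Y$ gives $1\leq Y\log(1+X/Y)$. Since $X\geq Y$, it follows that $2X\geq Ye^{1/Y}$. Therefore $2\Phi_2'(D)X\geq(Y+\frac12)e^{1/(2Y)}\geq1$.
\end{proof}

\begin{theorem}\label{th:M1}
Under the hypothesis of Theorem~\ref{th:main}, Assumption~M holds. In particular, $\cS$ is not empty.
\end{theorem}

\begin{proof}
Take $A>\oF(N)$ such that \eqref{eq:crit} still holds with $A$ in place of $\oF(N)$, and let $\Phi(t):=A\,\Phi_n(t/N^2)$. Consider the functional
\[
E(p,\phi):=\int_{B_1}F(p,\phi)-\Phi\bigg(\int_{B_1}|\nabla\phi|^2\bigg)
\]
on $M\times\cC$, where $\cC:=\{\phi\in H^1_0(B_1):0\leq\phi\leq N\}$. Its supremum is positive. It is attained, because $F$ is bounded on $M\times[0,N]$ and $\Phi$ is continuous and increases to infinity. By Schwarz symmetrization there are maximizers $(p,\phi)$ with $\phi$ radial and nonincreasing. From now on we only consider maximizers of this kind.

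We first show that $\phi$ is a profile. With $\mu:=1/(2\Phi'(D))$, we have
\[
\int_{B_1}\nabla\phi\cdot\nabla(\widetilde\phi-\phi)\geq\mu\int_{B_1}f(p,\phi)(\widetilde\phi-\phi)\qquad\text{for all }\widetilde\phi\in\cC.
\]
Let $\zeta\in C_c^\infty(B_1)$ be nonnegative, let $t>0$ and take $\widetilde\phi=\phi-\min\{t\zeta,\phi\}$. This gives
\[
\int_{\{\phi>t\zeta\}}\nabla\phi\cdot\nabla\zeta\leq C\mu\int_{B_1}\zeta,\qquad C:=\max_{M\times[0,N]}|f|.
\]
Letting $t\to0$ we find $-\Delta\phi\leq C\mu$. In the same way, $\widetilde\phi=\phi+\min\{t\zeta,N-\phi\}$ gives $\Delta\phi\leq C\mu$. Hence $\phi\in W^{2,q}(B_1)$ for all $q<\infty$, and $\phi\in C^1(\overline{B_1})$. The equation $\Delta\phi+\mu f(p,\phi)=0$ holds where $0<\phi<N$, and $\phi'=0$ in the rest of~$B_1$. Thus $e$ is locally absolutely continuous on $(0,1]$ and satisfies~\eqref{eq:e} almost everywhere, so \eqref{eq:energy} and~\eqref{eq:poh} remain valid.

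If $n\geq3$ we have $(n-2)D\Phi'(D)=n\Phi(D)$, and \eqref{eq:poh} becomes
\[
\omega_n\phi'(1)^2=2n\mu\,E(p,\phi)>0.
\]
If $n=2$ it reads $\omega_2\phi'(1)^2=4\mu P>0$. In both cases $\phi'(1)<0$, so $\phi>0$ in~$B_1$ by monotonicity. If we had $\phi(0)=N$, then \eqref{eq:energy} and Proposition~\ref{prop:carlson}, applied to $\phi/N$, would give the contradiction
\[
F(p,N)\geq2(n-1)\Phi'(D)X\geq A>\oF(N).
\]
Therefore $0<\phi<N$ in~$B_1$, and $\phi$ is a profile at~$p$.

Let $\cK$ be the set of the points $(p,\phi(0))$, as $(p,\phi)$ ranges over the maximizers. By what we have shown and Proposition~\ref{prop:basic}(a), $\cK$ is exactly the set of maximum points of $H=P-\Phi(D)$ on $\cS\cap\{s<N\}$. On the maximizers $D$ is bounded above, and it is bounded away from zero because $0<\max E\leq P\leq C'D^{1/2}$. Hence $\mu$ is bounded, and the maximizers are bounded in every $W^{2,q}$. They therefore form a compact subset of $M\times C^1(\overline{B_1})$, so $\cK$ is compact. We take for $\cU$ an open neighborhood of~$\cK$ with compact closure in $\cS\cap\{s<N\}$.

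It remains to see that $\pd_sD\neq0$ on~$\cK$. If $\zeta\in C^1(\overline{B_1})$ vanishes on $\pd B_1$, then $\phi+t\zeta\in\cC$ for small~$|t|$. Taking the second variation of~$E$, we see that the form
\begin{multline*}
Q(\zeta_1,\zeta_2):=\int_{B_1}\big(\nabla\zeta_1\cdot\nabla\zeta_2-\mu f_z(p,\phi)\zeta_1\zeta_2\big)\\
+4\mu\Phi''(D)\int_{B_1}\nabla\phi\cdot\nabla\zeta_1\int_{B_1}\nabla\phi\cdot\nabla\zeta_2
\end{multline*}
is positive semidefinite on such functions. Suppose that $\pd_sD=0$, that is, $\int\nabla\phi\cdot\nabla\psi=0$ for $\psi:=\pd_s\phi$. By~\eqref{eq:L},
\[
Q(\psi,\zeta)=\frac{\pd_s\mu}\mu\int_{B_1}\nabla\phi\cdot\nabla\zeta.
\]
Hence $Q(\psi,\psi)=0$, and semidefiniteness forces $0=Q(\psi,\phi)=D\,\pd_s\mu/\mu$. This contradicts Proposition~\ref{prop:basic}(b).
\end{proof}

For separable nonlinearities, a single profile suffices.

\begin{theorem}\label{th:M2}
If $f(p,z)=h(p)G(z)$ and $\cS$ is not empty, then Assumption~M holds.
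\end{theorem}

\begin{proof}
Let $(p_1,s_0)\in\cS$. After multiplying $h$ and dividing $G$ by a nonzero constant, we may assume that $h(p_1)>0$ and $\max h=1$. For small $\delta>0$, the set $\cU:=\{h>\frac12\}\times(s_0-\delta,s_0+\delta)$ has compact closure in~$\cS$. On this closure $\phi_{p,s}$ does not depend on~$p$, and
\[
D=D_1(s),\qquad P=h(p)P_1(s),\qquad\mu=\mu_1(s)/h(p),
\]
with $P_1>0$ and, by~\eqref{eq:theta0}, $D_1'=2\mu_1P_1'$.

If $D_1'(s_0)\neq0$, set $H_1:=P$, $k:=D$ and $k_0:=D_1(s_0)$. Otherwise $\mu_1'(s_0)\neq0$ by Proposition~\ref{prop:basic}(b), and we set $H_1:=2\mu P-D$, $k:=\mu$ and $k_0:=\mu_1(s_0)$. Decreasing~$\delta$, we have $\pd_sk\neq0$ on~$\overline\cU$.

In both cases, the maximum of $H_1$ on $\overline\cU\cap\{k=k_0\}$ is attained exactly on the compact subset $\{h=1\}\times\{s_0\}$ of~$\cU$. This is clear in the first case. In the second, $H_1$ depends only on~$s$ and has derivative $2P_1\mu_1'$. It is thus a strictly increasing function of $\mu_1(s)$, which equals $k_0h(p)$ on $\{k=k_0\}$.

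As $\Lambda\to\infty$, the maximum points of $H:=H_1-\Lambda(k-k_0)^2$ on $\overline\cU$ can only accumulate on $\{h=1\}\times\{s_0\}$. So they lie in $\cU$ when $\Lambda$ is large.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{S.proof}

In view of Theorem~\ref{th:M1}, it is enough to prove the following.

\begin{theorem}\label{th:main2}
If Assumption~M holds, then Problem~\eqref{eq:onp} has nearly round solutions, and uncountably many for each small~$\ep$.
\end{theorem}

We divide the argument into three steps. The first two do not use Assumption~M, and in them $\cU$ is any open set with compact closure in~$\cS$.

\subsection*{Step 1: Solving the problem up to a linear error}

Fix $\beta\in(0,\al)$ and a smooth cutoff function $\chi(r)$ equal to $0$ for $r\leq\frac12$ and to $1$ for $r\geq\frac34$. We identify $T_pM$ with $\R^n$ by a local orthonormal frame. Let $C^{2,\beta}_\perp$ be the space of functions in $C^{2,\beta}(S^{n-1})$ that are $L^2$-orthogonal to the linear functions. For small $v\in C^{2,\beta}_\perp$ and $y\in\overline{B_1}$, set
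\[
\Psi(y):=\exp_p\Big(\ep\big(1+\chi(|y|)\,v(y/|y|)\big)y\Big),\qquad\hg:=\ep^{-2}\Psi^*g.
\]
The metric $\hg$ depends smoothly on $(\ep,p,v)$, also across $\ep=0$, where it is the pullback of the Euclidean metric by $y\mapsto(1+\chi v)y$. We consider the system
\begin{equation}\label{eq:system}
\left\{
\begin{array}{rcll}
\Delta_{\hg}\hu+\mu f(\Psi,\hu)&=&0&\text{in }B_1\\
|\nabla_{\hg}\hu|_{\hg}^2-b-\langle a,y\rangle&=&0&\text{on }\pd B_1\\
\vol_{\hg}(B_1)-|B_1|&=&0&\\
\hu(0)-s&=&0.&
\end{array}
\right.
\end{equation}
The unknowns are a function $\hu\in C^{2,\beta}(\overline{B_1})$ vanishing on $\pd B_1$, $v\in C^{2,\beta}_\perp$, $\mu,b\in\R$ and $a\in T_pM$.

\begin{proposition}\label{prop:implicit}
For small $|\ep|$ and $(p,s)$ in a neighborhood of~$\overline\cU$, the system~\eqref{eq:system} has a solution $(\hu_\ep,v_\ep,\mu_\ep,b_\ep,a_\ep)$ that is a $C^1$ function of $(\ep,p,s)$, does not depend on the frame, and equals $(\phi_{p,s},0,\mu(p,s),\phi_{p,s}'(1)^2,0)$ at $\ep=0$. Moreover, $\hu_\ep>0$ in~$B_1$.
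\end{proposition}

\begin{proof}
Since $\beta<\al$, the left-hand side of~\eqref{eq:system} is a $C^1$ map with values in $C^{0,\beta}(\overline{B_1})\times C^{1,\beta}(S^{n-1})\times\R^2$. We show that its differential with respect to the unknowns is invertible at the stated solution for $\ep=0$.

Given a variation $(\dot u,\dot v,\dot\mu,\dot b,\dot a)$, let $\psi:=\dot u-\chi\dot v\,r\phi'$. Then $\psi=-\phi'(1)\dot v$ on $\pd B_1$. Hence $(\dot u,\dot v)\mapsto\psi$ is an isomorphism onto the subspace of $C^{2,\beta}(\overline{B_1})$, of codimension~$n$, formed by the functions with trace in $C^{2,\beta}_\perp$. Continue $\phi$ slightly beyond $r=1$ as a solution of its ODE. For $\ep=0$ and any small~$v$, the function $\phi((1+\chi v)r)$ solves the first equation in~\eqref{eq:system}, and its squared gradient on the boundary is $\phi'(1+v)^2$. It follows that the differential is
\[
\Big(L\psi+\dot\mu f(p,\phi),\ \ 2\phi'(1)(\pd_r\psi-\tau\psi)-\dot b-\langle\dot a,y\rangle,\ \ -\frac1{\phi'(1)}\int_{\pd B_1}\psi,\ \ \psi(0)\Big),
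\]
where $\tau:=\phi''(1)/\phi'(1)$. The Robin problem $(L,\pd_r-\tau)$ is Fredholm of index zero on $C^{2,\beta}(\overline{B_1})$ \cite[Section~6.7]{GT}. We have restricted it to a subspace of codimension~$n$, and added $n+2$ unknowns and two equations. So the index is still zero, and it suffices to prove injectivity.

Take an element of the kernel, and let $\psi_j(r)$ be the coefficient in~$\psi$ of a spherical harmonic of degree $j\geq1$. Then $\psi_j(0)=0$ and
\[
\psi_j''+\frac{n-1}r\psi_j'+\Big(\mu f_z(p,\phi)-\frac{j(j+n-2)}{r^2}\Big)\psi_j=0.
\]
The function $\eta:=-\phi'$ solves this equation with $j=1$, so
\[
\big(r^{n-1}(\psi_j'\eta-\psi_j\eta')\big)'=(j-1)(j+n-1)\,r^{n-3}\psi_j\eta.
\]
By Proposition~\ref{prop:basic}(a), $\eta>0$ on $(0,1]$ and $\psi_j/\eta$ is bounded. Multiplying by $\psi_j/\eta$ and integrating by parts, we obtain the Picone identity
\[
\int_0^1\Big(\eta^2\big((\psi_j/\eta)'\big)^2+\frac{(j-1)(j+n-1)}{r^2}\psi_j^2\Big)r^{n-1}dr=\psi_j(1)\big(\psi_j'(1)-\tau\psi_j(1)\big).
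\]
If $j\geq2$, the right-hand side vanishes by the boundary equation, so $\psi_j=0$. If $j=1$, then $\psi_j(1)=0$, so $\psi_j/\eta$ is constant and again $\psi_j=0$. Thus $\psi$ is radial and $\dot a=0$.

By~\eqref{eq:L}, the radial function $\psi-\frac{\dot\mu}{2\mu}r\phi'$ is annihilated by~$L$. It vanishes at the origin, hence everywhere. The third equation gives $\psi(1)=0$. As $\phi'(1)\neq0$, we conclude that $\dot\mu=0$, $\psi=0$ and $\dot b=0$.

The implicit function theorem now applies near each point of the compact set~$\overline\cU$. By local uniqueness and the $O(n)$-equivariance of the system, the local solutions agree and do not depend on the frame. Positivity holds because $\hu_\ep$ is $C^1$-close to~$\phi$ and $\phi'(1)<0$.
\end{proof}

For $\ep>0$ let $\Om:=\Psi(B_1)$, $u:=\hu_\ep\circ\Psi^{-1}$ and $\la:=\ep^{-2}\mu_\ep$. These solve~\eqref{eq:onp} whenever $a_\ep(p,s)=0$.

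\begin{proposition}\label{prop:zeros}
If $a_\ep$ has a zero in $\overline\cU$ for every small $\ep>0$, then the corresponding solutions of~\eqref{eq:onp} are nearly round.
\end{proposition}

\begin{proof}
All the requirements of Definition~\ref{def:round} are immediate, except that we only know that $v_\ep\to0$ in $C^{2,\beta}$. To improve this we use the partial hodograph transform~\cite{KN}. In rescaled polar normal coordinates $(r,y)$, the derivative $\pd_ru$ is uniformly negative near $\pd\Om$. The level sets $\{u=z\}$ with $0\leq z\leq z_1$ are therefore graphs $r=\rho(y,z)$, where $z_1>0$ is independent of~$\ep$ and $\rho$ is uniformly bounded in $C^{2,\beta}$. The function $\rho$ solves a uniformly elliptic quasilinear equation with coefficients of class $C^{1,\al}$ in $(y,z,\rho,\nabla\rho)$. The Neumann condition becomes a smooth, uniformly oblique condition on $\{z=0\}$. Schauder estimates \cite[Section~6.7]{GT} for the difference quotients in~$y$ then bound $v_\ep=\rho(\cdot,0)-1$ in $C^{3,\beta}$. By interpolation, $v_\ep\to0$ in~$C^3$.
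\end{proof}

\subsection*{Step 2: Relating the error to the energy}

Define the functions
\[
D_\ep(p,s):=\int_{B_1}|\nabla_{\hg}\hu_\ep|_{\hg}^2\,dV_{\hg},\qquad P_\ep(p,s):=\int_{B_1}F(\Psi,\hu_\ep)\,dV_{\hg}
\]
and the one-form $\theta_\ep:=2\mu_\ep\,dP_\ep-dD_\ep$. By Proposition~\ref{prop:implicit}, $(D_\ep,P_\ep,\mu_\ep)$ tends to $(D,P,\mu)$ in $C^1(\overline\cU)$, and $|a_\ep|+\|v_\ep\|_{C^{2,\beta}}\leq C\ep$.

\begin{proposition}\label{prop:theta}
For small $\ep>0$, $(p,s)\in\overline\cU$ and $(\xi,\sigma)\in T_pM\times\R$,
\[
\big|\ep\,\theta_\ep(\xi,\sigma)-|B_1|\langle a_\ep,\xi\rangle\big|\leq C\ep\,|a_\ep|\,(|\xi|+|\sigma|).
\]
\end{proposition}

\begin{proof}
Move $(p,s)$ with velocity $(\xi,\sigma)$, and compute in the metric $\ep^{-2}g$, in which $\Delta u+\mu_\ep f(\cdot,u)=0$. Let $V$ be the normal velocity of $\pd\Om$ and $\dot u$ the derivative of~$u$ at a fixed point of~$M$. Then $\dot u=-V\pd_\nu u$ on $\pd\Om$. Since $F(\cdot,0)=0$,
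\begin{align*}
dP_\ep(\xi,\sigma)&=\int_\Om f(\cdot,u)\dot u,\\
dD_\ep(\xi,\sigma)&=2\int_\Om\langle\nabla u,\nabla\dot u\rangle+\int_{\pd\Om}|\nabla u|^2V=2\mu_\ep\int_\Om f(\cdot,u)\dot u-\int_{\pd\Om}|\nabla u|^2V.
\end{align*}
The volume is fixed, so $\int_{\pd\Om}V=0$. The second equation in~\eqref{eq:system} then gives
\[
\theta_\ep(\xi,\sigma)=\int_{\pd B_1}\langle a_\ep,y\rangle\,V(\Psi(y))\,dS_{\hg}.
\]
In normal coordinates at~$p$, the velocity of $\Psi(y)$ is $\dot\Psi=\xi+O(\ep)(|\xi|+|\sigma|)$, and $\nu_g=y+O(\ep)$. Hence
\[
\ep V=g(\dot\Psi,\nu_g)=\langle\xi,y\rangle+O(\ep)(|\xi|+|\sigma|).
\]
The claim follows, because $dS_{\hg}=(1+O(\ep))\,dS$ and $\int_{\pd B_1}\langle a,y\rangle\langle\xi,y\rangle\,dS=|B_1|\langle a,\xi\rangle$.
\end{proof}

\subsection*{Step 3: Zeros of $a_\ep$ and end of the proof}

Let now $\cU$, $\Phi$, $H$ and $k$ be as in Assumption~M. Define $H_\ep$ and $k_\ep$ by the same formulas, with $(D_\ep,P_\ep,\mu_\ep)$ in place of $(D,P,\mu)$. Given $t\in\R$, let $(p,s)$ be a maximum point of $H_\ep-tk_\ep$ on~$\overline\cU$. As $(\ep,t)\to0$, these points can only accumulate at maximum points of~$H$. So for small $\ep$ and~$|t|$ they lie in~$\cU$ and satisfy $|\pd_sk_\ep|\geq1/C$ and $|dk_\ep|\leq C$, with a uniform constant~$C$.

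In the two cases of Assumption~M, the equation $d(H_\ep-tk_\ep)=0$ at $(p,s)$ reads, respectively,
\begin{equation}\label{eq:multiple}
\theta_\ep=\big(2\mu_\ep(\Phi'(D_\ep)+t)-1\big)\,dk_\ep,\qquad\theta_\ep=\big(\Phi'(\mu_\ep)+t-2P_\ep\big)\,dk_\ep.
\end{equation}
Take $\xi:=a_\ep(p,s)$ and choose $\sigma$ so that $dk_\ep(\xi,\sigma)=0$. Then $|\sigma|\leq C^2|a_\ep|$ and $\theta_\ep(\xi,\sigma)=0$. Proposition~\ref{prop:theta} gives $|a_\ep|^2\leq C'\ep|a_\ep|^2$, so $a_\ep(p,s)=0$ if $\ep$ is small. By Proposition~\ref{prop:zeros}, the problem has nearly round solutions.

Since $a_\ep(p,s)=0$, Proposition~\ref{prop:theta} shows that $\theta_\ep$ vanishes at $(p,s)$. Thus the coefficient of $dk_\ep$ in~\eqref{eq:multiple} is zero. This expresses $t$ in terms of $\ep$, $\la$, $\int_\Om|\nabla_gu|^2$ and $\int_\Om F(\cdot,u)$, so different values of~$t$ give different solutions. Theorems~\ref{th:main2} and~\ref{th:main} are proved.\qed

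\section{Necessary conditions and applications of the construction}\label{S.applications}

We will use the following Rellich--Pohozaev identity. If $u$ solves~\eqref{eq:onp} with Neumann constant~$\kappa$ and $Z$ is a smooth vector field on $\overline\Om$, then
\begin{equation}\label{eq:Z}
\int_\Om\Big[\Big(\frac{|\nabla u|^2+\kappa^2}2-\la F\Big)\Div Z-\langle\nabla_{\nabla u}Z,\nabla u\rangle-\la\langle\nabla_pF,Z\rangle\Big]dV_g=0,
\end{equation}
where $F$ and $\nabla_pF$ are evaluated at $(\cdot,u)$. Indeed, the integrand is the divergence of $\big(\frac12(|\nabla u|^2+\kappa^2)-\la F\big)Z-\langle Z,\nabla u\rangle\nabla u$, and this field is tangent to $\pd\Om$.

\begin{proof}[Proof of Theorem~\ref{th:profiles}]
(i) Take nearly round solutions with $\ep\to0$. Along a subsequence, their centers converge to some $p\in M$ and $\ep^2\la\to\mu>0$. The functions $u\circ\Psi$ are uniformly bounded, so elliptic estimates bound them in $C^{2,\al}(\overline{B_1})$. A further subsequence converges in $C^2$ to a solution $\phi\geq0$ of $\Delta\phi+\mu f(p,\phi)=0$ that vanishes on $\pd B_1$ and has constant negative normal derivative there.

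For $R\in O(n)$, the difference $\phi\circ R-\phi$ has zero Cauchy data and solves a linear equation with bounded potential. It vanishes by unique continuation, so $\phi$ is radial. By~\eqref{eq:e} we have $e\geq e(1)>0$, whereas $e$ would vanish at an interior zero of~$\phi$. Hence $\phi$ is a profile at~$p$.

Given $\xi\in T_pM$, choose $Z$ with $Z(p)=\xi$ and $\nabla Z(p)=0$. Multiply~\eqref{eq:Z} by $\ep^{2-n}$ and let $\ep\to0$. The quantities $|\nabla u|^2$, $\kappa^2$ and $\la$ are $O(\ep^{-2})$, and $\sup_\Om|\nabla Z|\to0$. So only the last term survives, and it gives $\langle W,\xi\rangle=0$. Thus $\phi$ is balanced.

(ii) This follows from~(i) and Theorems~\ref{th:M2} and~\ref{th:main2}.

(iii) The factor $e^{\ell\cdot p}$ changes $\mu$, but not $\cS$ or the profiles. It replaces $W$ by
\[
W_\ell:=e^{\ell\cdot p}\big(W+P\,\nabla_p(\ell\cdot p)\big).
\]
Recall that $P>0$, and note that $\ell\mapsto\nabla_p(\ell\cdot p)$ maps $\R^d$ onto $T_pM$. By the parametric transversality theorem, $W_\ell$ is transverse to the zero section for almost every~$\ell$. In view of~(i), it is enough to show that a nonlinearity for which $W$ has a transverse zero admits nearly round solutions.

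Take a small closed $n$-disk in $\cS$ centered at that zero, on which $W$ has no other zero and has local degree $\pm1$. By Proposition~\ref{prop:theta} with $\sigma=0$, the bound $|a_\ep|\leq C\ep$ and~\eqref{eq:theta0},
\[
\frac{a_\ep}\ep\longrightarrow\frac{2\mu}{|B_1|}\,W\qquad\text{uniformly on the disk.}
\]
So $a_\ep$ has a zero in the disk for every small $\ep>0$, and Proposition~\ref{prop:zeros} applies. (Nondegenerate zeros of a limiting vector field are used in a similar way in~\cite{PS,DEP2}.)
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In case~(i), take $w\in H^1_0(B_1)$ with $0\leq w\leq z_0$ and $w=z_0$ outside a thin neighborhood of $\pd B_1$. The left-hand side of~\eqref{eq:crit} is then positive, while the right-hand side tends to zero along a sequence $N\to\infty$.

Let $n\geq3$, $0<z_0\leq N$ and $F(p_0,\cdot)\geq0$ on $[0,z_0]$. The choice $w=z_0\min\{1,2-2|y|\}$ shows that \eqref{eq:crit} holds as soon as
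\begin{equation}\label{eq:ratio}
\frac{F(p_0,z_0)}{z_0^{2^*}}>C_n\,\frac{\oF(N)}{N^{2^*}},
\end{equation}
where $C_n$ depends only on~$n$. In case~(ii), this is satisfied with $N=1$ and a suitable small~$z_0$.

In case~(iii), take $N=2z_0$ and $w=z_0\min\{1,\Lambda^{-1}\log(1/|y|)\}$. The left-hand side of~\eqref{eq:crit} is at least $\pi e^{-2\Lambda}F(p_0,z_0)$, and the right-hand side equals $\frac\pi{2\Lambda}e^{-2\Lambda}\oF(2z_0)$. So \eqref{eq:crit} holds for large~$\Lambda$.

Finally, if there are nearly round solutions, then $\cS$ is not empty by Theorem~\ref{th:profiles}(i), and $F>0$ on $\cS$ by~\eqref{eq:energy}.
\end{proof}

\section{Nonexistence results and optimality of the criterion}\label{S.sharp}

In this section $n\geq3$. The nonlinearity that shows the optimality of~$c_n$ is built from the extremal function of the Carlson--Levin inequality,
\[
\phi_*(r):=\int_r^\infty\frac{t\,dt}{1+t^n},
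\]
which decreases from the constant $I$ of~\eqref{eq:I} to zero. Define $G_*$ on $(-\infty,I]$ by
\[
G_*(\phi_*(r)):=-\Delta\phi_*(r)=\frac n{(1+r^n)^2},\qquad G_*(z):=0\ \text{ for }z\leq0,
\]
and let $F_*(z):=\int_0^zG_*$. The function $G_*$ is nondecreasing. It is of class $C^2$ on $(-\infty,I)$, since $G_*'(\phi_*(r))=2n^2r^{n-2}(1+r^n)^{-2}$ and $G_*''(\phi_*(r))=O(r^{-4})$ as $r\to\infty$.

We need a comparison result for radial solutions of $\Delta\psi+G_*(\psi)=0$ with $\psi'<0$. It uses a Pohozaev-type function and a comparison technique due to Erbe and Tang~\cite{ET1,ET2}. We regard
\[
m:=-\psi',\qquad x:=rm,\qquad T:=\frac x2+\frac{xF_*}{m^2}-\frac{nF_*}{G_*}
\]
as functions of the height $z=\psi(r)\in(0,I)$. The radial equation and $dr/dz=-1/m$ give
\begin{equation}\label{eq:ode}
\begin{gathered}
\frac{dm}{dz}=\frac{(n-1)m}x-\frac{G_*}m,\qquad\frac{dx}{dz}=n-2-\frac{xG_*}{m^2},\\
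\frac{dT}{dz}=\frac{G_*}{m^2}\,T+\frac{n-2}2-n\Big(\frac{F_*}{G_*}\Big)'.
\end{gathered}
\end{equation}
Let $m_*$, $x_*$ and $T_*$ be these functions for $\psi=\phi_*$. Since $F_*(\phi_*(r))=\int_r^\infty nt(1+t^n)^{-3}dt$, we have
\begin{align*}
T_*&=r^n(1+r^n)\Big(\frac{r^{2-n}}{2(1+r^n)^2}-F_*(\phi_*(r))\Big)\\
&=\frac{n-2}2\,r^n(1+r^n)\int_r^\infty\frac{t^{1-n}\,dt}{(1+t^n)^2}>0.
\end{align*}

\begin{proposition}\label{prop:comparison}
Let $0<z_0<I$, and let $\psi$ be a solution as above whose range contains $(0,z_0]$. If the inequalities
\begin{equation}\label{eq:three}
m<m_*,\qquad x<x_*,\qquad T<T_*
\end{equation}
hold at $z_0$, then they hold on $(0,z_0]$. In particular, $m\to0$ as $z\to0^+$.
\end{proposition}

\begin{proof}
Otherwise, let $z_1\in(0,z_0)$ be the largest height at which one of them becomes an equality. The corresponding difference $m_*-m$, $x_*-x$ or $T_*-T$ has nonnegative derivative at~$z_1$. All quantities below are evaluated at~$z_1$.

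If $x=x_*$, then $T\leq T_*$ gives $m\geq m_*$, so $m=m_*$. By uniqueness for the first two equations in~\eqref{eq:ode}, the same equalities hold at~$z_0$, which is false. Hence $x<x_*$. If $m=m_*$, then
\[
\frac d{dz}(m_*-m)=(n-1)m\Big(\frac1{x_*}-\frac1x\Big)<0,
\]
which is impossible. Hence $m<m_*$, and so $T=T_*$. But then
\[
\frac d{dz}(T_*-T)=G_*T_*\Big(\frac1{m_*^2}-\frac1{m^2}\Big)<0,
\]
which is again impossible. The last claim holds because $m_*\to0$ as $z\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(i)]
Integration by parts gives
\[
\int_{\R^n}|\nabla\phi_*|^2=\frac{2\omega_nI}n,\quad\int_{\R^n}F_*(\phi_*)=\frac{(n-2)\omega_nI}{n^2},\quad F_*(I)=\frac{(n-1)(n-2)I}n.
\]
Since $\Phi_n\big(\frac{2\omega_n}{nI}\big)=\frac{\omega_n}{n(n-1)}$, it follows that
\[
\int_{\R^n}F_*(\phi_*)=F_*(I)\,\Phi_n\bigg(\frac1{I^2}\int_{\R^n}|\nabla\phi_*|^2\bigg).
\]
Replacing $c_n$ by $c>c_n$ makes the left-hand side strictly larger than the right-hand side. This persists if we replace $\phi_*$ by $w:=(\phi_*-\delta)_+$ and $I$ by $N:=I-\delta$, with $\delta>0$ small. Both sides scale in the same way under dilations of~$w$, so we can take $w$ to be supported in~$B_1$. Thus any $G$ that agrees with $G_*$ on $(-\infty,N]$ satisfies~\eqref{eq:crit} with the constant~$c$.

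Fix a bounded nondecreasing function $\widetilde G\in C^2(\R)$ equal to $G_*$ on $(-\infty,N]$, and set
\[
G(z):=\widetilde G(z)+K^6(z-N)_+^6.
\]
By Theorem~\ref{th:profiles}(i), it suffices to show that $G$ has no profile when $K$ is large. Suppose that it has one. After a dilation we obtain a decreasing radial solution $\psi$ of $\Delta\psi+G(\psi)=0$ that reaches zero with nonzero slope. By Proposition~\ref{prop:comparison}, we get a contradiction once we verify~\eqref{eq:three} at some height $z_0\leq N$. Let $s:=\psi(0)$.

If $s\leq N$, then $m\to0$, $x\to0$ and $x/m^2=r/m\to n/G_*(s)$ as $z\to s^-$, so $T\to0$. Since $m_*$, $x_*$ and $T_*$ are positive at~$s$, the inequalities~\eqref{eq:three} hold just below~$s$.

If $s>N$, let $\psi(\rho)=N$. The function $\omega:=\psi-N$ is a positive Dirichlet solution in $B_\rho$ of $-\Delta\omega=\gamma(\omega)$, where $\gamma(t):=G(N+t)$. In what follows, $C$ does not depend on $K$ or~$s$. We have $\gamma(t)\geq G_*(N)+(Kt)^6\geq Kt/C$ for $t\geq0$, so testing with the first Dirichlet eigenfunction of $B_\rho$ gives $\rho^2\leq C/K$. With $\Gamma(t):=\int_0^t\gamma$, we also have
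\[
2n\Gamma(t)-(n-2)t\gamma(t)\leq t\Big(2n\sup\widetilde G-\frac{5n-14}7(Kt)^6\Big)\leq\frac CK.
\]
The Pohozaev identity
\[
\rho^n\psi'(\rho)^2=\int_0^\rho\big(2n\Gamma(\omega)-(n-2)\omega\gamma(\omega)\big)r^{n-1}dr
\]
then gives $\psi'(\rho)^2\leq C/K$. Finally, $-\Delta\psi\geq G_*(N)$ in $B_\rho$, so $|\psi'(\rho)|\geq\rho\,G_*(N)/n$. At the height $z_0=N$ we therefore have
\[
m^2\leq C/K,\qquad x\leq C/K,\qquad T\leq x/2.
\]
So \eqref{eq:three} holds there if $K$ is large, independently of~$s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(ii)]
On $M=\R^n/(2\pi\mathbb Z)^n$, with coordinates $p=(p_1,\dots,p_n)$, let
\[
F(p,z):=z^7e^{\Lambda\sin\vartheta},\qquad\vartheta:=\frac{6\log z}\Lambda-p_1,
\]
for $z>0$, and $F:=0$ for $z\leq0$. Here $\Lambda$ is a large constant. The function $f:=F_z$ is of class~$C^2$, and
\[
zf=(7+6\cos\vartheta)F,\qquad\pd_{p_1}F=-\Lambda F\cos\vartheta.
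\]
In particular, $f>0$ for $z>0$.

Fix $p$. The derivative of $\log(F/z^{2^*})$ with respect to $\log z$ is $7-2^*+6\cos\vartheta$. It is less than $-\frac12$ when $\cos\vartheta\leq-\frac{11}{12}$, which happens for $\log z$ in intervals of length proportional to~$\Lambda$. If $\Lambda$ is large, depending only on~$n$, there are therefore $z_0<N$ with
\[
\frac{F(p,z_0)}{z_0^{2^*}}>C_n\,\frac{F(p,N)}{N^{2^*}}.
\]
By~\eqref{eq:ratio}, the position-independent nonlinearity $f(p,\cdot)$ satisfies the hypothesis of Theorem~\ref{th:main}. It has a profile by Theorem~\ref{th:M1}.

Now let $u$ be a positive solution of~\eqref{eq:onp} on a domain contained in a ball of center $\bar p$ and radius $\rho<1$. From $\int_\Om|\nabla u|^2=\la\int_\Om uf$ we get $\la>0$. The identity~\eqref{eq:Z} with $Z=\pd_{p_1}$ gives $\int_\Om F\cos\vartheta=0$, and hence
\[
\int_\Om|\nabla u|^2=7\la\int_\Om F.
\]
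With $Z=p-\bar p$ it gives
\[
\frac{n-2}2\int_\Om|\nabla u|^2\leq\la\int_\Om\big(nF+(p_1-\bar p_1)\pd_{p_1}F\big)\leq\la(n+\Lambda\rho)\int_\Om F.
\]
Therefore $\Lambda\rho\geq\frac{5n-14}2\geq\frac12$, and no solution domain fits in a ball of radius less than $1/(2\Lambda)$.
\end{proof}

\begin{remark}
The words ``almost every'' cannot be replaced by ``every'' in Theorem~\ref{th:profiles}(iii). On the same torus, let $\vartheta:=p_1-\sin p_1\in\R/2\pi\mathbb Z$ and
\[
F(p,z):=e^{\Lambda\sin\vartheta}\big(z_+^7+\zeta(\vartheta)h(z)\big).
\]
Here $\zeta,h\geq0$ are smooth and supported in $[-1,1]$ and $[\frac12,2]$, respectively, and $\zeta(0)=1$. If $h(1)$ is large, then \eqref{eq:ratio} with $z_0=1$, $N=2$ and Theorem~\ref{th:M1}, applied to $f(0,\cdot)$, give a profile at $p=0$. It is balanced, because $\nabla_pF(0,\cdot)=0$.

By~\eqref{eq:poh} there are no profiles where $\zeta(\vartheta)=0$. By the proof of Theorem~\ref{th:profiles}(i), nearly round solutions would then have $\Om\subset\{|\vartheta|<\frac32\}$ for small~$\ep$. If $\Lambda$ is large, $\pd_{p_1}F>0$ in this region whenever $z>0$ and $p_1\neq0$. This contradicts~\eqref{eq:Z} with $Z=\pd_{p_1}$.
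\end{remark}

\end{document}
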